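\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A volume bound for the zeta function]{A Volume Bound for the Zeta Function of a Hyperbolic Rational Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Christianson's theorem that the Ruelle zeta function of a hyperbolic rational map is $\mathcal O(\exp(C|s|^\delta))$ in vertical strips, where $\delta$ is the Hausdorff dimension of the Julia set. The transfer operator is written as a product of two Hilbert--Schmidt operators, which bounds its trace norm by a ratio of two volumes. The shape of the domain plays no role, so the Julia set need not be a Cantor set, and the map need not be replaced by an iterate. The bound on the number of zeros in strips follows without a trace formula.
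\end{abstract}

\maketitle

\section{Introduction}

In scattering theory, the density of resonances in a strip is expected to reflect the dimension of the trapped set. Guillop\'e, Lin and Zworski \cite{GLZ} proved an upper bound of this kind for Schottky groups by estimating the Selberg zeta function. Their method was adapted to the maps $z^2+c$, $c<-2$, by Strain and Zworski \cite{SZ}, and to hyperbolic rational maps with totally disconnected Julia set by Christianson \cite{Chr}. Our purpose is to give a simpler proof of the main theorem of \cite{Chr}.

Let $f$ be a hyperbolic rational map of degree $m\ge2$, and regard its Julia set $\JJ$ as a subset of $\RR^2\subset\CC^2$. The local inverse branches $g_i$ of $f$ extend holomorphically to $\CC^2$ near $\JJ$, and so do the functions $|g_i'|$. Writing $[g_i']$ for the latter extensions, we define the transfer operator and the zeta function as in \cite{Chr}:
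\begin{equation}\label{zeta}
\LL(s)u(z)=\sum_{i=1}^m[g_i'(z)]^s\,u(g_i(z)),\qquad Z(s)=\det(I-\LL(s)).
\end{equation}
Here $\LL(s)$ acts on the square integrable holomorphic functions on a fixed neighbourhood $D\subset\CC^2$ of $\JJ$. We allow any $D$ which is admissible in the sense of Section~\ref{sec-operator}; this includes the neighbourhoods used in \cite{Chr}.

\begin{theorem}\label{main}
Let $f$ be a hyperbolic rational map of degree at least two, and let $\delta$ be the Hausdorff dimension of $\JJ$. For every $C_0$ there is a $C_1$ such that
\begin{equation}\label{main-bound}
|Z(s)|\le C_1\exp(C_1|s|^\delta),\qquad |\Re s|\le C_0 .
\end{equation}
\end{theorem}

We keep the central idea of \cite{GLZ}, which is to work on a neighbourhood of $\JJ$ of width $h\sim|s|^{-1}$, where the weights $[g_i']^s$ stay bounded. In \cite{GLZ,SZ,Chr} that neighbourhood is then taken apart. In \cite{Chr} this means proving that its components have diameter $\mathcal O(h)$, covering each by boundedly many balls, estimating the characteristic values of the resulting blocks by expanding in monomials, and recombining the estimates. We replace all of these steps by one inequality, Proposition~\ref{trace-prop}:
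\[
\text{trace norm}\ \le\ (\text{size of the weights})\times
\frac{\text{volume of the neighbourhood}}{\text{volume of a ball of radius }\epsilon},
\]
where $2\epsilon$ is the margin by which the $g_i$ map the neighbourhood into itself. Its proof uses only the mean value property and Bessel's inequality. At width $h$ the ratio of volumes is $\mathcal O(h^{4-\delta}/h^4)$, and the theorem follows.

The ingredients have precedents. Bandtlow and Jenkinson \cite{BJ} factor transfer operators through a restriction between Bergman spaces, and bound the operator norm of the other factor by the mean value property. They treat the restriction by coverings and characteristic values. That such a restriction is Hilbert--Schmidt is classical, being the usual proof that spaces of holomorphic functions are nuclear. For Schottky surfaces, Naud \cite{Naud} shortened the estimate of \cite{GLZ} by using the trace norm, still with monomials on components of diameter $\mathcal O(h)$. In the same setting, Jakobson and Naud \cite{JN} and Soares \cite{So1,So2} count resonances by computing Hilbert--Schmidt norms with Bergman kernels, which controls multiples of the Selberg zeta function. Our observation is that estimating \emph{both} factors in Hilbert--Schmidt norm bounds $Z$ itself, with the right exponent, in terms of volume alone.

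\section{Review of hyperbolic Julia sets}

The general facts we use can be found in \cite{Mil}. The Julia set is compact, and $f^{-1}(\JJ)=\JJ=f(\JJ)$. For hyperbolic $f$ it is not the whole sphere. We work in a coordinate in which $\infty\notin\JJ$, so that $|f'|$ is finite near $\JJ$. Hyperbolicity means that for some $n\ge1$,
\begin{equation}\label{hyp}
|(f^n)'(x)|>1,\qquad x\in\JJ .
\end{equation}
We identify the plane with $\RR^2\subset\CC^2$. Throughout, $B(z,r)$ is an open Euclidean ball in $\CC^2$, and $\vol$ is Lebesgue measure on $\CC^2$.

The dimension enters only through the following classical fact. A set is called $h$-separated if any two of its points are at distance at least $h$.

\begin{proposition}\label{packing}
There is a $C$ such that, for $0<h\le1$, every $h$-separated subset of $\JJ$ has at most $Ch^{-\delta}$ points.
\end{proposition}

Indeed, by Sullivan's theorem (\cite{Sul}; see also \cite[Chapter 9]{PU}) there are a probability measure $\mu$ on $\JJ$ and a $c>0$ with $\mu(B(x,r))\ge cr^\delta$ for $x\in\JJ$ and $0<r\le1$, and the balls of radius $h/2$ about an $h$-separated set are disjoint. The corresponding count is quoted as classical in \cite[Section 4]{Chr}. For readers who prefer not to rely on Sullivan's theorem, a direct proof is given in the appendix.

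Next we fix notation for the complexified branches. No critical point lies in $\JJ$, so near each $x\in\JJ$ the map $f$ has $m$ inverse branches $g_i$. These and the functions $\ell_i=\log|g_i'|$ are real analytic. Let $r_0>0$ be any radius such that they extend holomorphically to $B(x,2r_0)$ for every $x\in\JJ$; such radii exist by compactness. We keep the same letters for the extensions, so that $[g_i']^s=e^{s\ell_i}$.

If two of these balls meet, their intersection is convex and meets $\RR^2$. By the identity theorem, the two lists of pairs $(g_i,\ell_i)$ agree there up to order. Hence the sum in \eqref{zeta} is well defined, even when the branches cannot be labelled globally.

At $x\in\JJ$ the differential of $g_i$ is $|g_i'(x)|$ times a real rotation matrix, and so has norm $|g_i'(x)|$ on $\CC^2$. By compactness and Taylor's formula there is a constant $A$ such that, for all $x\in\JJ$ and $z\in B(x,r_0)$,
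\begin{gather}
|\ell_i(z)|\le A,\qquad |\ell_i(z)-\ell_i(x)|\le A|z-x|,\label{taylor-l}\\
|g_i(z)-g_i(x)|\le\bigl(|g_i'(x)|+A|z-x|\bigr)|z-x|.\label{taylor-g}
\end{gather}

To allow $n>1$ in \eqref{hyp} we use the standard adapted metric of Mather. For $x\in\JJ$ put
\[
a(x)=\sum_{k=0}^{n-1}|(f^k)'(x)|\ge1,\qquad \bar a=\max_{\JJ}a,\qquad B_h(x)=B\bigl(x,h/a(x)\bigr).
\]
When $n=1$, which is the case treated in \cite{Chr}, $B_h(x)$ is simply $B(x,h)$.

\begin{lemma}\label{contraction}
There are $\theta\in(0,1)$ and $h_0\in(0,r_0]$ such that $g_i(B_h(x))\subset B_{\theta h}(g_i(x))$ for all $x\in\JJ$, all $i$ and all $0<h\le h_0$.
\end{lemma}

\begin{proof}
For $y\in\JJ$, the chain rule and \eqref{hyp} give
\[
a(f(y))\,|f'(y)|=a(y)-1+|(f^n)'(y)|>a(y).
\]
By compactness there is a $\theta_0<1$ with $a(y)|g_i'(x)|\le\theta_0a(x)$ whenever $x\in\JJ$ and $y=g_i(x)$. For $z\in B_h(x)$, \eqref{taylor-g} then gives $a(y)|g_i(z)-y|<(\theta_0+\bar aAh)h$. Choose $h_0$ so that $\theta=\theta_0+\bar aAh_0<1$.
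\end{proof}

\section{The transfer operator on Bergman spaces}\label{sec-operator}

We recall two facts about operators on Hilbert spaces \cite[Chapters 1--3]{Sim}. First, the Hilbert--Schmidt norm is given by $\|S\|_{\HS}^2=\sum_j\|Se_j\|^2$ for any orthonormal basis $(e_j)$. A product of two Hilbert--Schmidt operators is trace class, and its trace norm satisfies
\begin{equation}\label{holder}
\|TR\|_1\le\|T\|_{\HS}\|R\|_{\HS}.
\end{equation}
Second, if $L$ is trace class, with nonzero eigenvalues $\lambda_j$ listed with algebraic multiplicity, then
\begin{equation}\label{weyl}
\det(I-L)=\prod_j(1-\lambda_j),\qquad \sum_j|\lambda_j|\le\|L\|_1 .
\end{equation}

For an open set $U\subset\CC^2$, let $H^2(U)$ be the Hilbert space of holomorphic functions in $L^2(U)$. If $U\subset\JJ+B(0,r_0)$, write $g(U)=\{g_i(z):z\in U,\ 1\le i\le m\}$. We call such a $U$ \emph{admissible} if it contains $\JJ$, each of its components meets $\JJ$, and
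\begin{equation}\label{margin}
g(U)+B(0,2\epsilon)\subset U
\end{equation}
for some $\epsilon>0$. The domain in \cite[Section 3]{Chr} is a finite union of small balls centred on $\JJ$ which covers $\JJ$ and satisfies \eqref{margin}, so it is admissible.

\begin{proposition}\label{trace-prop}
Let $U$ be admissible, let $\epsilon$ be as in \eqref{margin}, and put $M=\sup_U\sum_i|e^{s\ell_i}|$. Then $\LL(s)$ is trace class on $H^2(U)$, and
\[
\|\LL(s)\|_1\le M\,\frac{\vol U}{\vol B(0,\epsilon)} .
\]
\end{proposition}

\begin{proof}
Put $b=\vol B(0,\epsilon)$ and $V=g(U)+B(0,\epsilon)\subset U$. Write $\LL(s)=TR$, where $R:H^2(U)\to H^2(V)$ is the restriction and $T:H^2(V)\to H^2(U)$ is given by the sum in \eqref{zeta}.

If $u$ is holomorphic on $B(z,\epsilon)$, the mean value property and the Cauchy--Schwarz inequality give $|u(z)|\le b^{-1/2}\|u\|_{L^2(B(z,\epsilon))}$. The $\epsilon$-balls about points of $V$ lie in $U$, and those about points of $g(U)$ lie in $V$. Therefore
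\begin{equation}\label{pointwise}
\sup_V|Ru|\le b^{-1/2}\|u\|_{H^2(U)},\qquad \sup_U|Tv|\le Mb^{-1/2}\|v\|_{H^2(V)} .
\end{equation}

Now let $S$ be any operator from a Hilbert space to a space $H^2(W)$ which satisfies $\sup_W|Su|\le\kappa\|u\|$. For $z\in W$, the functional $u\mapsto Su(z)$ is the inner product with a vector of norm at most $\kappa$. Bessel's inequality gives $\sum_j|Se_j(z)|^2\le\kappa^2$, and integrating over $W$ gives $\|S\|_{\HS}^2\le\kappa^2\vol W$. Applying this to \eqref{pointwise}, we obtain
\[
\|R\|_{\HS}^2\le b^{-1}\vol U,\qquad \|T\|_{\HS}^2\le M^2b^{-1}\vol U,
\]
and \eqref{holder} finishes the proof.
\end{proof}

Taking $U=D$ shows that $Z(s)$ is defined for every $s\in\CC$.

\section{Estimates in terms of the dimension}

\begin{proof}[Proof of Theorem~\ref{main}]
Decrease $h_0$ so that $h_0\le1$ and $\JJ+B(0,h_0)\subset D$. Given $s$, set
\[
h=\frac{h_0}{1+|\Im s|},\qquad U_h=\bigcup_{x\in\JJ}B_h(x)\subset D .
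\]
We estimate the three quantities in Proposition~\ref{trace-prop} for $U=U_h$.

\emph{The margin.} Lemma~\ref{contraction} gives $g(U_h)\subset U_{\theta h}$. Hence $U_h$ is admissible, with $\epsilon=(1-\theta)h/(2\bar a)$.

\emph{The weights.} The $\ell_i$ are real on $\JJ$, so \eqref{taylor-l} gives $|\Im\ell_i|\le Ah$ on $U_h$. Hence
\[
M\le m\exp\bigl(A|\Re s|+Ah|\Im s|\bigr)\le m\,e^{A|\Re s|+A}.
\]

\emph{The volume.} The balls of radius $2h$ about a maximal $h$-separated subset of $\JJ$ cover $U_h$. By Proposition~\ref{packing},
\[
\frac{\vol U_h}{\vol B(0,\epsilon)}\le Ch^{-\delta}\Bigl(\frac{2h}{\epsilon}\Bigr)^4=C\Bigl(\frac{4\bar a}{1-\theta}\Bigr)^4h^{-\delta}.
\]

Thus the trace norm of $\LL(s)$ on $H^2(U_h)$ is at most $C'e^{A|\Re s|}(1+|\Im s|)^\delta$, with $C'$ independent of $s$.

It remains to return to $D$. The restriction $H^2(D)\to H^2(U_h)$ commutes with $\LL(s)$, and it is injective because every component of $D$ meets $\JJ$. It therefore embeds each generalized eigenspace of $\LL(s)$ on $H^2(D)$ into the corresponding one on $H^2(U_h)$. By \eqref{weyl}, the nonzero eigenvalues $\lambda_j(s)$ of $\LL(s)$ on $H^2(D)$ satisfy
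\begin{equation}\label{eigen-sum}
\sum_j|\lambda_j(s)|\le C'e^{A|\Re s|}(1+|\Im s|)^\delta .
\end{equation}
Since $|Z(s)|=\prod_j|1-\lambda_j(s)|\le\exp\sum_j|\lambda_j(s)|$, this proves \eqref{main-bound}.
\end{proof}

\section{Zeros in strips}

The first application of Theorem~\ref{main} in \cite{Chr} is the following count. The proof there uses a periodic orbit formula to bound $Z$ from below in a right half-plane. Here \eqref{eigen-sum} supplies a sufficient lower bound.

\begin{corollary}
For every $C_0>0$ there is a $C_2$ such that, for $r\ge1$, the function $Z$ has at most $C_2r^\delta$ zeros, counted with multiplicity, in $\{\Re s>-C_0,\ r\le|\Im s|\le r+1\}$.
\end{corollary}

\begin{proof}
Write $\LL(s)=\sum_ks^kL_k/k!$, where $L_ku=\sum_i\ell_i^k\cdot(u\circ g_i)$. The proof of Proposition~\ref{trace-prop}, with $M=mA^k$, gives $\|L_k\|_1\le CA^k$ on $H^2(D)$. So $\LL(s)$ is an entire trace class family, and $Z$ is entire.

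Put $\gamma=\frac12\min_{\JJ}\log|(f^n)'|>0$. Take $h$ and $U_h$ as above, with $h_0$ decreased so that $nAh_0\le\gamma$. For $z\in B_h(x)$, the value $\LL(s)^nu(z)$ is a sum of $m^n$ terms $e^{s\ell}u(z')$, where $z'\in U_h$ and $\ell$ is the sum of the $\ell_i$ along a backward orbit of $z$. By Lemma~\ref{contraction}, this orbit stays within $h$ of a backward orbit of $x$, ending at some $y\in f^{-n}(x)$. So \eqref{taylor-l} gives $\bigl|\ell+\log|(f^n)'(y)|\bigr|\le nAh$, whence $\Re\ell\le-\gamma$ and $|\Im s\,\Im\ell|\le\gamma$.

An eigenfunction on $U_h$ with nonzero eigenvalue is bounded, by \eqref{pointwise}. Comparing suprema, we find
\[
|\lambda_j(s)|^n\le m^ne^{\gamma-\gamma\Re s},\qquad\Re s\ge0 .
\]
Hence there is a $\sigma>0$ such that all $|\lambda_j(s)|\le\frac12$ when $\Re s\ge\sigma$, and $Z$ has no zeros there. Since $|1-\lambda|\ge e^{-2|\lambda|}$ for $|\lambda|\le\frac12$, \eqref{eigen-sum} gives $\log|Z(s_0)|\ge-Cr^\delta$ at the two points $s_0=\sigma\pm ir$. The zeros to be counted lie in the two discs $|s-s_0|\le t$, where $t=\sigma+C_0+1$. By Jensen's formula and Theorem~\ref{main}, the number of zeros in each disc is at most
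\[
\frac1{\log2}\Bigl(\max_{|s-s_0|=2t}\log|Z(s)|-\log|Z(s_0)|\Bigr)=\mathcal O(r^\delta).\qedhere
\]
\end{proof}

\section{Final comments}

Total disconnectedness of $\JJ$ is used in \cite{Chr} to show that the components of an $h$-neighbourhood have diameter $\mathcal O(h)$. That statement fails as soon as $\JJ$ contains a nontrivial continuum. Proposition~\ref{trace-prop} does not see components, which is why Theorem~\ref{main} also covers connected Julia sets.

The trace norm does lose information when $|\Re s|$ is large. In particular, \eqref{eigen-sum} does not give the global bound $\mathcal O(\exp(C|s|^3))$ or the bounds in polynomial regions. These are separate results of \cite{Chr}, proved using the decay of individual characteristic values.

\appendix
\section{}

We prove Proposition~\ref{packing} without using measures on $\JJ$. The argument is Falconer's implicit method \cite{Fal1} and is not new. We use the following elementary bound \cite[Proposition 9.7]{Fal2}. Suppose $N$ contractions $\phi$ of a closed disc into itself have disjoint images and satisfy $|\phi(z)-\phi(w)|\ge\beta|z-w|$, where $0<\beta<1$. Then their attractor has Hausdorff dimension at least $\log N/\log(1/\beta)$.

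\begin{proof}[Proof of Proposition~\ref{packing}]
It suffices to treat small $h$. Write $\Delta(y,r)$ for a closed disc in the plane. The orbits of the critical points and of $\infty$ converge to attracting cycles \cite[Theorem 19.1]{Mil}. So for some $\rho>0$, all inverse branches $G$ of all iterates of $f$ are finite and univalent on every disc $\Delta(y,3\rho)$ with $y\in\JJ$. Koebe's distortion theorem gives an absolute constant $K\ge1$ with
\begin{equation}\label{koebe}
K^{-1}|G'(v)|\,|z-w|\le|G(z)-G(w)|\le K|G'(v)|\,|z-w|
\end{equation}
for $v,z,w\in\Delta(y,2\rho)$.

Cover $\JJ$ by discs $\Delta_i=\Delta(y_i,\rho)$ with $y_i\in\JJ$, $1\le i\le p$. For large $k$ we have $f^k(\Delta(y_i,\rho/2))\supset\JJ$ \cite[Section 14]{Mil}, and $|(f^k)'|\to\infty$ uniformly on $\JJ$. By \eqref{koebe} we can therefore fix, for each $i$ and $j$, an inverse branch $\psi_{ij}$ mapping $\Delta(y_j,2\rho)$ into $\Delta_i$.

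Let $X\subset\JJ$ be $h$-separated, with $h<\rho$. For $x\in X$, let $k=k(x)\ge1$ be least with $|(f^k)'(x)|\ge6K\rho/h$. By minimality, $|(f^k)'(x)|\le(6K\rho/h)\max_{\JJ}|f'|$. For some pair $(i,j)$, there are $N\ge\#X/p^2$ points $x\in X$ with $x\in\Delta_j$ and $f^{k(x)}(x)\in\Delta_i$. For each of them, let $G_x$ be the branch of $f^{-k(x)}$ on $\Delta_i$ which takes $f^{k(x)}(x)$ to $x$. By \eqref{koebe}, $G_x(\Delta_i)\subset\Delta(x,h/3)$, so these images are disjoint and lie in $\Delta(y_j,2\rho)$.

The $N$ maps $\phi_x=\psi_{ij}\circ G_x$ thus send $\Delta_i$ into itself with disjoint images. They satisfy $ch|z-w|\le|\phi_x(z)-\phi_x(w)|\le Ch|z-w|$, with $c,C>0$ depending only on $f$, so they are contractions for small $h$. They map the nonempty compact set $\JJ\cap\Delta_i$ into itself, so their attractor lies in $\JJ$. Hence $\log N\le\delta\log(1/(ch))$, and $\#X\le p^2(ch)^{-\delta}$.
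\end{proof}

\end{document}
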